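# Overdetermined eigenfunctions of the fractional Laplacian in domains that are not discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the fractional version of Berenstein's conjecture is false in the plane for every $s\in(0,1)$. More precisely, we construct infinitely many bounded, simply connected, real analytic domains, other than discs, in which a Dirichlet eigenfunction of $(-\Delta)^s$ has constant fractional normal derivative. We also obtain non-flat periodic epigraphs with the same property in every dimension $n\ge2$.

The examples are generated by a boundary wave which exists only when $s<1$.

## 1. Introduction

This paper deals with the sign assumption in the nonlocal Serrin problem. We prove that it cannot be dropped, not even for the linear eigenvalue equation.

Let $s\in(0,1)$, let $L:=(-\Delta)^s$, and let $d$ be the distance from the complement of a domain $\Omega\subset\mathbb R^n$. We consider the overdetermined problem
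$$
Lu=\lambda u\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^n\setminus\Omega,\qquad \frac{u}{d^s}=1\ \text{ on }\partial\Omega. \tag{1.1}
$$

**Question 1.1.** Let $\Omega$ be a smooth bounded domain in which (1.1) has a solution for some $\lambda>0$. Must $\Omega$ be a ball?

The answer is affirmative if $u\ge0$. This is a case of the theorem of Fall and Jarohs [FJ], the nonlocal counterpart of Serrin's theorem [Se]; see also [DG, SV]. Its proof uses moving planes and gives no information on higher eigenfunctions, which change sign.

For $s=1$, the affirmative answer to Question 1.1 is known as Berenstein's conjecture, after [Be]. For suitable nonlinear equations, non-radial sign-changing solutions were found by Ruiz [Ru]. The conjecture itself was recently disproved by Colbrook, Sadeghi and Stepaniants [CSS], and strictly convex counterexamples in every dimension appear in [SB]. These results concern the Laplacian. To our knowledge, Question 1.1 has not been answered for any $s<1$ in any dimension $n\ge2$.

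Our main result gives a negative answer in the whole range of $s$.

**Theorem 1.2.** *Let $n=2$, $s\in(0,1)$ and $\varepsilon>0$. For every sufficiently large integer $N$ there is a domain $\Omega$ such that:*

- *$\Omega$ is the image of the unit disc under a conformal map $\Phi$ with $|\Phi'-1|<\varepsilon$, and $\partial\Omega$ is real analytic;*
- *$\Omega$ is invariant under the rotation by $2\pi/N$, and is not a disc;*
- *problem (1.1) has a solution $u\in C^s(\mathbb R^2)\cap C^\infty(\Omega)$ for some $\lambda>0$.*

In particular, there are infinitely many pairwise non-similar counterexamples. By [FJ], the solutions change sign. Letting $N\to\infty$, we also find unbounded examples.

**Theorem 1.3.** *Let $n\ge2$ and $s\in(0,1)$. There is a non-constant, periodic, real analytic function $\eta$ such that (1.1), with $\lambda=1$, has a bounded solution in $\Omega=\{x_n>\eta(x_1)\}$.*

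Some comments on these statements are in order.

**Remark 1.4.** Linearize (1.1), with $\lambda=1$, at the one-dimensional solution in a half-plane. A boundary ripple of wave number $\xi>1$ produces a disturbance that decays away from the boundary, and it changes $u/d^s$ in proportion to a number $D(\xi^2)$, given in (2.2) below. For the Laplacian, $D(\xi^2)=\sqrt{\xi^2-1}>0$. For $s<1$, instead, $D(\xi^2)$ vanishes at some $\xi_*>1$.

We wrap the corresponding wave around a disc of radius close to $N/\xi_*$. No arithmetic coincidence between eigenvalues is needed, and this is why every large $N$ occurs.

**Remark 1.5.** Perturbations of discs with dihedral symmetry of high order are also used in the planar counterexamples for the Laplacian [CD, CSS]. The Wiener–Hopf factorization in Section 2 follows Kwaśnicki's analysis of the half-line [Kw].

**Remark 1.6.** We use conformal maps in an essential way, and we do not treat bounded domains in dimension $n\ge3$.

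Section 2 concerns the half-plane. In Section 3 we transfer the problem to a disc, and in Section 4 we invert its linearization, uniformly in the radius. Theorems 1.2 and 1.3 are proved in Section 5, up to the computation of one coefficient, which occupies Section 6. Two technical lemmata are proved in Appendix A.

## 2. The equation in a half-plane

From now on $n=2$. Points of the half-plane $\{y>0\}$ are written as $\zeta=x+iy$. Set
$$
\vartheta(r):=\frac{s\sin(\pi s)\,r^{s-1}}{\pi\,|r^se^{i\pi s}-1|^2},\qquad r>0 .
$$
The logarithmic derivative of $(\lambda-1)/(\lambda^s-1)$ is holomorphic off $(-\infty,0]$. It is $O(|\lambda|^{s-1})$ at the origin, it behaves like $(1-s)/\lambda$ at infinity, and its imaginary part at $-r+i0$ is $-\pi\vartheta(r)$. By Cauchy's formula it equals $\int_0^\infty\vartheta(r)(r+\lambda)^{-1}dr$. Hence
$$
\log\frac{\lambda-1}{\lambda^s-1}=\int_0^\infty\log\Big(1+\frac\lambda r\Big)\vartheta(r)\,dr,\qquad \int_0^\infty\vartheta(r)\,dr=1-s. \tag{2.1}
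$$

For $q\ge0$ we define
$$
D(q):=\sqrt{(q-1)^+}-e(q),\qquad e(q):=\int_0^\infty\big(\sqrt{q+r}-\sqrt r\big)\vartheta(r)\,dr. \tag{2.2}
$$
Then $D<0$ in $(0,1]$, and $\sqrt{(q-1)^+}-(1-s)\sqrt q\le D(q)\le\sqrt q$. Differentiating twice and using $\int\vartheta<1$, we see that $D$ is strictly increasing and concave in $(1,\infty)$. Therefore $D$ has exactly one positive zero
$$q_*=\xi_*^2,\qquad \xi_*>1.$$

For $\operatorname{Re}p\ge0$, let
$$
\psi_\kappa(p):=\exp\int_0^\infty\log\frac{p+\sqrt{\kappa^2+r}}{\sqrt r}\;\vartheta(r)\,dr .
$$
We set $H_0(p):=\psi_0(p)/(p^2+1)$ and, for $\kappa>1$,
$$
H_\kappa(p):=\frac{\psi_\kappa(p)}{p+\sqrt{\kappa^2-1}},\qquad Q_\kappa(p):=\frac{H_\kappa(p)}{pH_0(p)} .
$$
The Laplace transform is denoted by $\widehat F(p)=\int F(y)e^{-py}dy$.

**Lemma 2.1.** *Let $\kappa=0$ or $\kappa>1$. Let $F$ be a finite sum of derivatives, of any nonnegative order, of bounded functions supported in $[0,\infty)$. If $(L-1)\big(F(y)\cos\kappa x\big)=0$ in $\{y>0\}$, then $\widehat F/H_\kappa$ is a polynomial.*

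**Lemma 2.2.** *As $p\to+\infty$ we have $pH_0'(p)/H_0(p)\to-(1+s)$. Moreover, for $\kappa>1$,*
$$
\log Q_\kappa(p)=-\frac{D(\kappa^2)}p+\frac{1+\kappa^2j(p)}{2p^2}+\frac{E(\kappa^2)}{p^3}+o(p^{-3}),
$$
*where $E(q):=-\frac12\int_0^qD$, the function $j$ does not depend on $\kappa$, and $j(p)\to s$.*

Both proofs are in Appendix A. We record a first consequence.

**Corollary 2.3.** *Let $F=F(y)$ be bounded, vanish for $y<0$ and solve $LF=F$ for $y>0$. Assume that $F=ay^s+O(y^{s+\alpha})$ as $y\searrow0$, with $\alpha>0$. If $a=0$, then $F=0$. Otherwise $\widehat F$ is a nonzero multiple of $H_0$.*

*Proof.* We have $\widehat F(p)=a\Gamma(1+s)p^{-1-s}+O(p^{-1-s-\alpha})$ and $H_0(p)=p^{-1-s+o(1)}$. So the polynomial $\widehat F/H_0$ is zero if $a=0$, and a nonzero constant otherwise. ∎

## 3. Reduction to a disc

We fix $\alpha:=s/2$ and $\xi_-\in(\max\{1,\xi_*/2\},\xi_*)$. We work in the disc $B:=B_R$, with $R$ large, and $N$ is an integer such that
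$$\xi_-\le N/R\le2\xi_*.$$
*Constants are independent of $R$ and $N$*, unless we say that $R$ is fixed. Let
$$
\delta(z):=\frac{(R^2-|z|^2)^+}{2R},\qquad \omega(z):=\Big(\frac R{1+|z|}\Big)^{1/2}.
$$
In $B$, the function $\delta$ is concave, $1$-Lipschitz and comparable to the distance from $\partial B$, and $\omega\le C(1+\delta)^{1/2}$.

The mean of $\omega$ over any disc centered at $z$ is at most $C\omega(z)$. Thus $K*\omega\le C\|K\|_{L^1}\,\omega$ for each nonnegative, radially nonincreasing kernel $K$. In particular,
$$
\int_{|z'-z|>\ell}\frac{\omega(z')}{|z-z'|^{2+2s}}\,dz'\le C\ell^{-2s}\omega(z)\qquad\text{for all }\ell>0. \tag{3.1}
$$

We use three Banach spaces of functions invariant under the rotation by $2\pi/N$.

- $\mathcal V$ consists of the continuous functions $v$ that vanish outside $B$ and for which $\tau v:=\lim v/\delta^s$ exists on $\partial B$, with norm $\|v\|:=\sup|v|/\omega+[v]$, where
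$$
[v]:=\|\tau v\|_{C^\alpha(\partial B)}+\sup_{0<\delta(z)\le1}\frac{|v(z)-\tau v(Rz/|z|)\,\delta(z)^s|}{\delta(z)^{s+\alpha}} .
$$
- $\mathcal Y$ consists of the continuous functions $f$ in $B$ with finite norm $\|f\|:=\sup|f|/\min\{\delta^{\alpha-s},\delta^{-1-2s}\}$.
- $\mathcal H$ consists of the harmonic functions $h\in C(\overline B)$ with $h(0)=0$ and finite norm $\|h\|:=\|h\|_{C^\alpha(\partial B)}$.

Equations are meant in the sense of distributions. By the maximum principle, a continuous function that vanishes outside $B$ and satisfies $Lv\in\mathcal Y$ is the Green potential of $Lv$. So the usual notions of solution agree. We write $m_\ell(v):=\sup_{\{\delta\le\ell\}}|v|$.

**Lemma 3.1.** *Let $v$ be continuous, invariant under the rotation by $2\pi/N$ and zero outside $B$, with $Lv\in\mathcal Y$. Then $v\in\mathcal V$ and, for all $\ell\ge8$,*
$$
[v]\le C\Big(\sup_{0<\delta\le4}\delta^{s-\alpha}|Lv|+m_\ell(v)+\ell^{-2s}\sup\frac{|v|}\omega\Big).
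$$

*Proof.* We use the boundary expansion of Ros-Oton and Serra [RS2, Section 3], valid for $0<\alpha<s$. If $z_0\in\partial B$, $v=0$ outside $B$, $|v|\le1$ in $\mathbb R^2$ and $|Lv|\le\delta^{\alpha-s}$ in $B\cap B_3(z_0)$, then
$$|v(z)-a\,\delta(z)^s|\le C|z-z_0|^{s+\alpha}\quad\text{in }B_2(z_0),\qquad\text{for some }|a|\le C .$$
The constant depends on the domain only through its local $C^{1,\alpha}$ norm.

We apply this to $v1_{B_4(z_0)}$. By (3.1), the rest of $v$ contributes at most $C(m_\ell(v)+\ell^{-2s}\sup|v|/\omega)$ to $Lv$ in $B_3(z_0)$. To bound the Hölder norm of $\tau v$, compare the expansions at two boundary points at distance $r$, at a point of depth $r$. ∎

Each $h\in\mathcal H$ is the real part of a holomorphic function $g$ with $g(0)=0$, and $g$ is a function of $(z/R)^N$. Privalov's theorem and Schwarz's lemma in this variable, together with Cauchy's estimates, give
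$$
\|g\|_{C^\alpha(\overline B)}\le C\|h\|,\qquad |g|\le\|g\|_\infty e^{-\delta},\qquad |g^{(j)}|\le C\|h\|\,\delta^{\alpha-j}e^{-\delta/2}\quad(j=1,2). \tag{3.2}
$$
For small $\|h\|$, the map $\Phi(z):=\int_0^ze^{g}$ is injective in $\overline B$, and $|\Phi'|=e^h$. Denoting the kernel of $L$ by $c_s|z|^{-2-2s}$, we set
$$
\rho(z,z'):=\frac{\Phi'(z)\Phi'(z')(z-z')^2}{(\Phi(z)-\Phi(z'))^2},\qquad
T_hv(z):=c_s\int_B\frac{|\rho(z,z')|^{1+s}-1}{|z-z'|^{2+2s}}\,v(z')\,dz' .
$$

**Lemma 3.2.** *The map $h\mapsto T_h$ extends holomorphically to a ball of fixed radius in the complexification of $\mathcal H$, with*
$$\|T_hv\|_{\mathcal Y}\le C\|h\|\,\|v\|.$$
*If $v\in\mathcal V$, $u=0$ outside $\Phi(B)$ and $v=|\Phi'|^{1-s}u\circ\Phi$ in $B$, then*
$$
|\Phi'|^{1+s}(Lu)\circ\Phi=Lv-T_hv\qquad\text{in }B. \tag{3.3}
$$

*Proof.* We have
$$
\rho^{-1/2}=\int_0^1\exp\Big(g\big(z+r(z'-z)\big)-\frac{g(z)+g(z')}2\Big)dr .
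$$
The first order part of the exponent has zero mean in $r$. So (3.2) yields
$$
\begin{aligned}
|\rho-1|&\le C\|h\|\,\delta(z)^{\alpha-2}e^{-\delta(z)/4}|z-z'|^2&&\text{if }|z-z'|\le\delta(z)/2,\\
|\rho-1|&\le C\|h\|\min\big\{|z-z'|^\alpha,\ e^{-\delta(z)}+e^{-\delta(z')}\big\}&&\text{for all }z,z'\in B.
\end{aligned}
$$

Let $\|v\|\le1$, and suppose first that $\delta(z)\le1$. Then $|v|\le C\delta^s$ in $B_1(z)$. The regions $|z-z'|\le\delta(z)/2$ and $\delta(z)/2<|z-z'|\le1$ each contribute at most $C\|h\|\delta(z)^{\alpha-s}$ to $T_hv(z)$. The rest contributes at most $C\|h\|$, by (3.1).

If $\delta(z)\ge1$, all terms decay exponentially in $\delta(z)$, except the one containing $e^{-\delta(z')}$. This term is at most $C\|h\|\delta(z)^{-1-2s}$, because $\int_{B\cap B_r(z)}\omega e^{-\delta}\le Cr$.

The same bounds hold when $g$ and $\bar g$ are treated as independent variables. This gives the holomorphic extension.

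To prove (3.3), fix $v\in C_c^\infty(B)$ and let $s$ vary. For $s\in(-1,0)$, the operator $L$ is the convolution with $-c_s|z|^{-2-2s}$, and (3.3) is a change of variables. Both sides are holomorphic for $|\operatorname{Re}s|<1$, since $\rho-1$ vanishes to second order on the diagonal. Hence (3.3) holds for test functions. The general case follows by duality, the kernel of $T_h$ being symmetric. ∎

Let $S_h:=\frac{d}{dt}T_{th}|_{t=0}$. We regard $X(z):=\int_0^zg$ as a vector field, so that $\operatorname{div}X=2h$, and we put
$$
A_hU:=\operatorname{div}(XU)-(1+s)hU,\qquad A_h^*U:=-X\cdot\nabla U-(1+s)hU .
$$
Differentiating (3.3) for a fixed test function $u=\varphi$ gives $S_h\varphi=LA_h\varphi+A_h^*L\varphi$. By duality,
$$
S_hU=L(A_hU)+A_h^*(LU)\quad\text{in }B,\qquad\text{for all }U\in\mathcal V. \tag{3.4}
$$

We apply this to $U=\delta^s$. With the harmonic function $k:=\operatorname{Re}(X/z)$, we compute
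$$A_h\delta^s=-sR\,\delta^{s-1}k+\delta^s\big((1-s)h+2sk\big).$$
In $B$, the function $L\delta^s$ is a constant of size $R^{-s}$, see [Dy]. Also $L(\delta^{s-1}k)=0$ in $B$: by Poisson's formula, $\delta^{s-1}k$ is a superposition of the Martin kernels $\delta(z)^s|z-z_0|^{-2}$, $z_0\in\partial B$, see [Bo]. Consequently,
$$
S_h\delta^s=L\big[\delta^s\big((1-s)h+2sk\big)\big]-(1+s)\,h\,L\delta^s . \tag{3.5}
$$

## 4. The linearized problem in large discs

In general, $1$ is not an eigenvalue of $B$. We therefore allow a source near the center, to be removed at the end. Fix a radial, nonnegative, nonzero $\chi\in C^\infty_c(B_1)$ and put $\chi_R:=\sqrt R\,\chi$. Let $\mathcal X$ be the space of pairs $(v,\gamma)\in\mathcal V\times\mathbb R$ with finite norm
$$\|v\|+|\gamma|+\|(L-1)v-\gamma\chi_R\|_{\mathcal Y}.$$

**Lemma 4.1.** *There is $\ell_0$ such that, if $(v,\gamma)\in\mathcal X$ and $(L-1)v=f+\gamma\chi_R$ in $B$, then*
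$$\|v\|+|\gamma|\le C\big(\|f\|+m_{\ell_0}(v)\big).$$

*Proof.* Let $M$ and $K$ be the kernels of the following functions of $\lambda=-\Delta$:
$$
\frac{\lambda^s-1}{\lambda-1}=\frac{\sin\pi s}\pi\int_0^\infty\frac{r^s\,dr}{(1+r)(r+\lambda)},\qquad
\frac1{\lambda^s-1}-\frac1{s(\lambda-1)}=\frac1s\int_0^\infty\frac{r\vartheta(r)\,dr}{r+\lambda}.
$$
These formulas follow from Cauchy's theorem, as (2.1) does. They exhibit $M$ and $K$ as mixtures of Bessel kernels. Thus $M$ and $K$ are positive, radially decreasing, integrable and $O(|z|^{-2-2s})$.

Let $w:=M*v$ and $G:=(L-1)v$ in $\mathbb R^2$. Then
$$
(-\Delta-1)w=G\qquad\text{and}\qquad v=\frac ws+K*G .
$$
Outside $B$ we have $|G|\le C\|v\|\big(1+(|z|-R)^{-s}\big)$. Also, $G$ has no part concentrated on $\partial B$: since $|v|\le C\delta^s$, testing with a cutoff of the $\epsilon$-neighborhood of $\partial B$ gives $O(\epsilon^{1-s})$. It follows that
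$$
\Big|v-\frac ws-\gamma K*\chi_R\Big|\le C\big(\|f\|+\delta^{-2s}\|v\|\big)\qquad\text{where }\delta\ge2. \tag{4.1}
$$

Let $\ell\ge8$ and $\mu:=\|f\|+m_\ell(v)+\ell^{-2s}\|v\|$. By (3.1), $|w|\le C\mu$ in $B\cap\{\delta\le4\}$. We now propagate this bound inside.

Let $\bar w$ and $\bar f$ denote the angular means. The ordinary differential equation for $\bar w$ gives $|\bar w'|\le C\mu$ where $\delta=2$. For the Bessel functions $\mathcal Z\in\{J_0,Y_0\}$,
$$
\frac d{dr}\Big(r\big(\bar w'\mathcal Z-\bar w\mathcal Z'\big)\Big)=-r\mathcal Z\,(\bar f+\gamma\chi_R). \tag{4.2}
$$
Recall that $|\mathcal Z|+|\mathcal Z'|\le Cr^{-1/2}$ for $r\ge1$, so that $\int_0^R r|\mathcal Z\bar f|\,dr\le C\sqrt R\,\|f\|$.

The Wronskian with $J_0$ vanishes at $r=0$, and $J_0>0$ on the support of $\chi$. Integrating (4.2) up to the radius where $\delta=2$, we find $|\gamma|\le C\mu$. Then both Wronskians are $O(\mu\sqrt R)$, and the one with $J_0$ is $O(\mu\sqrt R\,r^2)$ for $r\le1$. Solving for $\bar w$, we obtain $|\bar w|\le C\mu\omega$.

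Next, let $\varrho(r)^2$ be the mean of $(w-\bar w)^2$ on $\partial B_r$. The angular frequencies of $w-\bar w$ are at least $N$, and so
$$
\tfrac12\Delta\varrho^2\ge(\xi_-^2-1)\varrho^2-\|f\|\varrho\qquad\text{where }\delta>1 .
$$
The maximum principle gives $\varrho\le C\mu$. An angular period has length at most $2\pi$, so the $L^2$ norm of $w-\bar w$ on unit discs is $O(\mu)$. By interior estimates, $|w-\bar w|\le C\mu$.

Inserting these bounds in (4.1) where $\delta\ge\ell$, we get $|v|\le C\mu\omega$ in $B$. Lemma 3.1 now gives $\|v\|+|\gamma|\le C\mu$, with $C$ independent of $\ell$. We conclude by choosing $\ell$ large. ∎

We will repeatedly let $R\to\infty$ with $N/R\to\xi$, in the coordinate $\zeta=-i(z-R)$. Then $B$ tends to $\{y>0\}$, and
$$\delta\to y^+,\qquad\omega\to1,\qquad(z/R)^N\to e^{i\xi\zeta}.$$
Suppose that $(v,\gamma)$ stays bounded in $\mathcal X$. By interior Hölder estimates, $v$ and $\tau v$ converge locally uniformly along a subsequence. The limit is bounded, $2\pi/\xi$-periodic in $x$, and equal to $\tau v(x)y^s+O(y^{s+\alpha})$.

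If $h$ stays bounded in $\mathcal H$, then along a subsequence $g$ converges uniformly as a function of $(z/R)^N$. Equations pass to the limit thanks to (3.1), and the source $\chi_R$ disappears.

**Lemma 4.2.** *For large $R$ there is a unique radial pair $(U_R,\gamma_R)\in\mathcal X$ such that*
$$(L-1)U_R=\gamma_R\chi_R\ \text{ in }B,\qquad \tau U_R=1 .$$
*It is bounded in $\mathcal X$. As $R\to\infty$, $U_R$ converges to a function $U(y)$, and $\widehat U$ is a nonzero multiple of $H_0$. Moreover, for some $a_0\neq0$ and $\theta_0\in\mathbb R$,*
$$
\gamma_R=a_0\sin(R+\theta_0)+o(1). \tag{4.3}
$$

*Proof.* For fixed $R$, the operator $L$ is an isomorphism from $\{v\in\mathcal V:Lv\in\mathcal Y\}$ onto $\mathcal Y$, and the first space is compactly embedded in the second. Hence, on radial functions,
$$(v,\gamma)\mapsto\big((L-1)v-\gamma\chi_R,\ \tau v\big)\in\mathcal Y\times\mathbb R$$
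is Fredholm of index zero.

This map is bounded below, uniformly for large $R$. Otherwise, a sequence of unit vectors would converge to a one-dimensional solution with $\tau v=0$. The limit vanishes by Corollary 2.3, contradicting Lemma 4.1. This proves existence, uniqueness and boundedness. Corollary 2.3 also shows that the limit $U$ is unique and identifies $\widehat U$.

The functions $M*U_R$ converge to a solution of $w''+w=0$ in $\{y>0\}$, say $a_1\sin(y+\theta_1)$, and the convergence is locally $C^1$ there. If $a_1=0$, then (4.1) would give $U(y)\to0$ as $y\to\infty$. This is impossible, because $\widehat U$ has a pole at $p=i$.

Finally, we integrate (4.2) over $(0,R-1)$ with $\mathcal Z=J_0$. The asymptotics $J_0(r)=\sqrt{2/(\pi r)}\,\big(\cos(r-\pi/4)+o(1)\big)$, and the corresponding one for $J_0'$, give (4.3). ∎

We now restrict all spaces to functions that are even in the polar angle $\theta$. In particular, $h=\sum_{m\ge1}h_m(|z|/R)^{mN}\cos mN\theta$. Define
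$$
\mathcal L:\mathcal X\times\mathcal H\times\mathbb R\to\mathcal Y\times C^\alpha(\partial B)\times\mathbb R,
$$
$$
\mathcal L(v,\gamma,h,b):=\Big((L-1)v-\gamma\chi_R-S_hU_R-2shU_R,\ \ \tau v-h-b\cos N\theta,\ \ h_1\Big),
$$
where the functions in $C^\alpha(\partial B)$ have the same symmetries.

**Lemma 4.3.** *Let $R\to\infty$ and $N/R\to\xi$. Suppose that $(v,\gamma,h,b)$ stays bounded and that the first two components of $\mathcal L(v,\gamma,h,b)$ tend to zero. Then every limit satisfies*
$$h_m=0\ \text{ for }m\ge2,\qquad b=-D(\xi^2)h_1/\xi .$$
*If also $h_1=0$, then $v=0$.*

*Proof.* Away from the origin we have $LU_R=U_R$, and $A_h^*=-A_h-2sh$. By (3.4), the first component of $\mathcal L$ equals $(L-1)(v-A_hU_R)$ there. So in the limit $v-A_hU$ is annihilated by $L-1$ in $\{y>0\}$.

For $m\ge1$ and $\kappa:=m\xi$, its coefficient of $\cos\kappa x$ is
$$
F_m=v_m+h_me^{-\kappa y}\big(U'/\kappa-(1-s)U\big).
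$$
By Lemma 2.2, $\widehat U(p+\kappa)/\widehat U(p)=1-(1+s)\kappa/p+o(1/p)$. Hence
$$
\widehat F_m(p)/\widehat U(p)=h_mp/\kappa+\tau v_m-h_m+o(1).
$$
By Lemma 2.1, the left hand side is $PQ_\kappa$, for a polynomial $P$ with $P(0)=0$. Lemma 2.2 then forces
$$P=h_mp/\kappa\qquad\text{and}\qquad\tau v_m-h_m=-D(\kappa^2)h_m/\kappa .$$
Now $\tau v_m-h_m$ equals $b$ for $m=1$ and vanishes for $m\ge2$. In the latter case $D(\kappa^2)>0$, since $2\xi_->\xi_*$. The mode $m=0$ vanishes by Corollary 2.3. All the claims follow. ∎

**Proposition 4.4.** *For large $R$, the operator $\mathcal L$ is invertible and $\|\mathcal L^{-1}\|\le C$.*

*Proof.* Let $\mathcal L(v,\gamma,h,b)=(f,a,h_1)$ and set $v^\sharp:=v-\delta^s\big((1-s)h+2sk\big)$. By (3.5),
$$
\begin{aligned}
Lv^\sharp&=f+\gamma\chi_R+v+2shU_R+S_h(U_R-\delta^s)-(1+s)hL\delta^s,\\
\tau v^\sharp&=a+b\cos N\theta+sh-2sk .
\end{aligned} \tag{4.4}
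$$
The kernel of $S_h$ is bounded by
$$C\|g\|_\infty\min\{1,|z-z'|^2/\delta(z)^2\}\,|z-z'|^{-2-2s},$$
and $|U_R-\delta^s|\le C\delta^{s+\alpha}$ near $\partial B$. Splitting the integral as in Lemma 3.2, we get
$$|S_h(U_R-\delta^s)|\le C\|g\|_\infty\delta^{\alpha-s}\qquad\text{where }\delta\le4.$$
Also, $\sup|v^\sharp-v|+\|k\|_{C^\alpha(\partial B)}\le C\|g\|_\infty$.

The norm $\|g\|_\infty$ is compact with respect to $\|h\|$. So, for fixed $R$ and up to compact operators, the first two components of $\mathcal L$ are $(Lv^\sharp,\tau v^\sharp-sh)$. As a function of $(v^\sharp,h)$, this map is injective, and its range has codimension one because $h$ has zero mean. There are two further unknowns, $\gamma$ and $b$, and one further equation. Hence $\mathcal L$ is Fredholm of index zero.

Lemma 3.1, applied to $v^\sharp$, and (4.4) give
$$
\|h\|\le C\big(\|f\|+\|a\|+|b|+\|g\|_\infty+m_\ell(v)+\ell^{-2s}\|v\|\big).
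$$
Lemmata 3.2 and 4.1 give $\|(v,\gamma)\|_{\mathcal X}\le C(\|f\|+\|h\|+m_{\ell_0}(v))$. Fixing $\ell$ large, we conclude that
$$
\|(v,\gamma,h,b)\|\le C\big(\|f\|+\|a\|+|b|+\|g\|_\infty+m_\ell(v)\big).
$$
Suppose that $\mathcal L$ tends to zero along a sequence of unit vectors, with $R\to\infty$. By Lemma 4.3 and periodicity, the right hand side tends to zero along a subsequence, which is absurd. So $\mathcal L$ is uniformly bounded below, and therefore invertible. ∎

## 5. Construction of the domains and proof of Theorems 1.2 and 1.3

For a small parameter $t$, consider the system
$$
\begin{cases}
(L-1)v-\gamma\chi_R=T_hv+(e^{2sh}-1)v&\text{in }B,\\
\tau v=e^{h+b\cos N\theta}&\text{on }\partial B,\\
h_1=-tN/R .
\end{cases} \tag{5.1}
$$
At $t=0$ it has the solution $(U_R,\gamma_R,0,0)$, where its linearization is $\mathcal L$. By (3.2) and Lemma 3.2, the nonlinear terms are holomorphic and uniformly bounded in a ball of fixed radius around this solution.

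Proposition 4.4 and the implicit function theorem provide $t_1>0$, independent of $R$ and $N$, and a solution $(v,\gamma,h,b)(t)$ that is holomorphic and uniformly bounded for $|t|\le t_1$. It is real for real $t$. For fixed $N$, the functions $\gamma$ and $b$ are continuous in $(R,t)$. Indeed, after rescaling to the unit disc, each Taylor coefficient is continuous in $R$, and the series converge uniformly.

The nonlinear terms commute with rotations, and $\mathcal L$ acts separately on each angular frequency. By induction,
$$
\text{the coefficient of }t^j\text{ contains only the modes }\cos mN\theta\text{ with }m\le j\text{ and }m\equiv j\ (\mathrm{mod}\ 2). \tag{5.2}
$$
Thus $b$ is odd in $t$, and $|h_m(t)|\le C(|t|/t_1)^m$ for $|t|\le t_1/2$. In particular, for small $t$, the map $\Phi$ extends holomorphically to a neighborhood of $\overline B$ of fixed width.

For real $t$, define $u$ in $\Phi(B)$ by $v=|\Phi'|^{1-s}u\circ\Phi$, and let $u=0$ elsewhere. By (3.3), $Lu=u$ in $\Phi(B)\setminus\overline{B_2}$, and in all of $\Phi(B)$ if $\gamma=0$. Since $d\circ\Phi/\delta\to|\Phi'|$ at the boundary,
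$$
\frac u{d^s}\circ\Phi=e^{b\cos N\theta}\qquad\text{on }\partial B .
$$
So we have to find $R$ and $t\ne0$ such that $\gamma=b=0$.

Lemma 4.3, applied to the derivative at $t=0$, shows that
$$
b'(0)\to D(\xi^2)\qquad\text{as }R\to\infty,\ N/R\to\xi. \tag{5.3}
$$
We claim that, for some $b_*<0$,
$$
b'''(0)/6\to b_*\qquad\text{as }R\to\infty,\ N/R\to\xi_*. \tag{5.4}
$$
We take (5.4) for granted until Section 6 and complete the construction.

*Proof of Theorem 1.2.* Uniformly in $R$ and $N$,
$$
b(t)=b'(0)t+\tfrac16b'''(0)t^3+O(t^5),\qquad \gamma(t)=\gamma_R+O(t),\qquad \Phi'=1+O(t).
$$
We choose $t_0>0$ so small that, for $0<t\le t_0$, these three errors are less than $|b_*|t^3/2$, $|a_0|/2$ and $\min\{\varepsilon,1/2\}$ respectively.

Since $D(\xi_*^2)=0$, (5.3) and (5.4) give $\epsilon_0\in(0,\xi_*-\xi_-)$ such that $b(t_0)<0$ whenever $R$ is large and $|N/R-\xi_*|\le\epsilon_0$. Let $\xi:=\xi_*+\epsilon_0/2$. Then $D(\xi^2)>0$. By (5.3) there is $t'\in(0,t_0)$ such that $b(t')>0$ whenever $N$ is large and $|R-N/\xi|\le2\pi$.

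For large $N$, pick $R_N$ with $|R_N-N/\xi|\le\pi$ and $\sin(R_N+\theta_0)=1$, and consider the rectangle
$$(R,t)\in[R_N,R_N+\pi]\times[t',t_0].$$
By (4.3), $\gamma$ has opposite signs on the sides $R=R_N$ and $R=R_N+\pi$. The function $b$ has opposite signs on the other two sides. By the Poincaré–Miranda theorem, $\gamma=b=0$ at some point of the rectangle.

At that point, $u$ solves (1.1) with $\lambda=1$ in $\Phi(B)$. This domain has analytic boundary and is invariant under the rotation by $2\pi/N$. We have $u\in C^s(\mathbb R^2)$ by [RS1], and $u$ is smooth in $\Phi(B)$ by interior regularity.

If $\Phi(B)$ were a disc, it would be centered at $\Phi(0)=0$. Then $\Phi$ would be linear, contrary to $h_1\ne0$. A dilation by $1/R$ finishes the proof. ∎

*Proof of Theorem 1.3.* Let $N\to\infty$ in the solutions just found, before the dilation. Along a subsequence, the domains converge to a periodic analytic epigraph, and the functions $u$ converge to a bounded solution of (1.1) with $\lambda=1$. Since $t\ge t'$, the limit of $h_1$ is not zero, so the epigraph is not a half-plane. For $n\ge3$, we extend the solution as a constant in the other variables. ∎

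## 6. The cubic coefficient and proof of (5.4)

Let $R\to\infty$ and $N/R\to\xi:=\xi_*$. Along a subsequence all Taylor coefficients converge, and we obtain families $v_t$, $\Phi_t$ and $b(t)$ in the half-plane, analytic in $t$. By (5.3),
$$b(t)=b_3t^3+O(t^5).$$
It suffices to show that $b_3$ is a negative number depending only on $s$.

For small real $t$, the image of $\Phi_t$ is an epigraph $\{y>\eta_t(x)\}$. The corresponding function $u_t$ is bounded, solves $Lu_t=u_t$ there, and $u_0=U$. Write $c_m:=\cos m\xi x$. By (5.2) and the normalization of $h_1$,
$$
\eta_t=tc_1+t^2(\eta_{20}+\eta_{22}c_2)+t^3(\eta_{31}c_1+\eta_{33}c_3)+O(t^4).
$$
For $p\ge1$ we define
$$
Z(t,x,p):=\frac1{\widehat U(p)}\int_{\mathbb R}u_t(x,y)e^{-py}dy,\qquad W:=e^{p\eta_t}Z .
$$
Let $Z_j$ and $W_j$ be their Taylor coefficients in $t$, as distributions in $x$. Note that $Z_0=1$. The equation constrains $Z_j$, and the boundary condition constrains $W_j$.

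**(1) The equation.** We differentiate in $t$ the identity
$$
\int u_t\,\varphi=\int_{\{y>0\}}v_t\,|\Phi_t'|^{1+s}\,\varphi\circ\Phi_t . \tag{6.1}
$$
It shows that the Taylor coefficients of $u_t$ are finite sums of derivatives of bounded functions supported in $\{y\ge0\}$. They are annihilated by $L-1$ in $\{y>0\}$. By Lemma 2.1:

- the mean of $Z_j$ is a polynomial in $p$;
- for $m\ge1$, the coefficient of $c_m$ in $Z_j$ is $Q_{m\xi}$ times a polynomial vanishing at $p=0$.

**(2) The boundary condition.** For fixed $t$, as $p\to+\infty$,
$$
W\to(1+\eta_t'^2)^{-s/2}\,\frac{u_t}{d^s}(x,\eta_t(x))=(1+\eta_t'^2)^{-s/2}\big(1+b_3t^3c_1+O(t^4)\big).
$$
This limit can be differentiated in $t$. To see this, use (6.1) over one period with the test function $\varphi(x)e^{-p(y-\eta_t(x))}$, where $\varphi$ is smooth and periodic. The function $\operatorname{Im}\Phi_t-\eta_t(\operatorname{Re}\Phi_t)$ is at least $y/2$, and its $t$-derivatives are $O(y)$. The $t$-derivatives of $v_t$ are $O(y^s)$, by Cauchy's estimates. Hence
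$$
\Big|\partial_t^j\int W\varphi\,dx\Big|\le C_j\,p^{1+s}\int_0^\infty y^s(1+py)^je^{-py/2}dy\le C_j'
$$
uniformly in $p$, and so all derivatives converge. With $\sigma:=sq_*/2$, we obtain
$$
W_1\to0,\qquad W_2\to\frac\sigma2(c_2-1),\qquad W_{31}\to b_3-2\sigma\eta_{22}, \tag{6.2}
$$
where $W_{31}$ is the coefficient of $c_1$ in $W_3$.

**(3) Matching the expansions.** Put $Q:=Q_\xi$, $\widetilde Q:=Q_{2\xi}$, and
$$\Lambda:=D(4q_*)>0,\qquad E_1:=E(q_*),\qquad E_2:=E(4q_*).$$
Let also $\varsigma:=q_*j(p)/2$, which tends to $\sigma$. Since $D(q_*)=0$, Lemma 2.2 reads
$$
\log Q=\frac{\frac12+\varsigma}{p^2}+\frac{E_1}{p^3}+o(p^{-3}),\qquad
\log\widetilde Q=-\frac\Lambda p+\frac{\frac12+4\varsigma}{p^2}+\frac{E_2}{p^3}+o(p^{-3}).
$$

At first order, $W_1=Z_1+pc_1\to0$ forces $Z_1=-pQc_1$.

At second order,
$$
W_2=Z_2+p(\eta_{20}+\eta_{22}c_2)+p^2\Big(\frac12-Q\Big)\frac{1+c_2}2 .
$$
By (6.2), $Z_2=P_0+P_2\widetilde Qc_2$, with
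$$
P_0=\frac{p^2}4-\eta_{20}p+\frac14,\qquad P_2=\frac{p^2}4+\nu p .
$$
The terms of order $p$ and $1$ in the mode $c_2$ give $\nu+\eta_{22}=\Lambda/4$ and $\nu\Lambda=(\Lambda^2-1)/8$. That is,
$$
\nu=\frac\Lambda8-\frac1{8\Lambda},\qquad \eta_{22}=\frac\Lambda8+\frac1{8\Lambda}. \tag{6.3}
$$

At third order, for some polynomial $P_3$ with $P_3(0)=0$,
$$
\frac{W_{31}}Q=P_3-\frac{3p^3}8+\frac{pP_0+p\eta_{31}+p^3/8}Q+\frac{pP_2}2\,\frac{\widetilde Q}Q+p^2\Big(\eta_{20}+\frac{\eta_{22}}2\Big)\Big(\frac1Q-1\Big).
$$
We insert
$$
\begin{aligned}
\frac1Q&=1-\frac{\frac12+\varsigma}{p^2}-\frac{E_1}{p^3}+o(p^{-3}),\\
\frac{\widetilde Q}Q&=1-\frac\Lambda p+\frac{\frac12\Lambda^2+3\varsigma}{p^2}+\frac{E_2-E_1-\frac16\Lambda^3-3\varsigma\Lambda}{p^3}+o(p^{-3}).
\end{aligned}
$$
The two terms $\pm\frac38p\varsigma$ cancel. What remains is a polynomial vanishing at $p=0$, plus
$$
\frac{E_2-4E_1}8-\frac{\Lambda^3}{48}+\frac{\nu\Lambda^2}4-\frac{\eta_{22}}4-2\sigma\eta_{22}+o(1).
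$$
Since $W_{31}/Q$ converges, the polynomial is zero. Comparing with (6.2) and using (6.3), we arrive at
$$
b_3=\frac{E_2-4E_1}8+\frac{\Lambda^3}{96}-\frac\Lambda{16}-\frac1{32\Lambda}.
$$

**(4) The sign.** The function $D$ is negative in $(0,q_*)$ and concave in $[q_*,4q_*]$. Therefore
$$
E_2-4E_1=-\frac12\int_{q_*}^{4q_*}D+\frac32\int_0^{q_*}D\le-\frac34q_*\Lambda .
$$
Moreover $\Lambda^2\le4q_*$. It follows that
$$b_3<\Big(-\frac3{32}+\frac1{24}\Big)q_*\Lambda<0,$$
and (5.4) is established. ∎

## Appendix A. Proof of Lemmata 2.1 and 2.2

*Proof of Lemma 2.1.* The distribution $G:=\big((\kappa^2-\partial_y^2)^s-1\big)F$ is supported in $(-\infty,0]$. For $y<-1$ it is a function of size $O(|y|^{-2s})$. So $\widehat F$ is holomorphic for $\operatorname{Re}p>0$ and $\widehat G$ is holomorphic for $\operatorname{Re}p<0$. Both are bounded by $C(1+|p|)^C/|\operatorname{Re}p|$, and $\widehat G(p)=o(1/|p|)$ as $p\nearrow0$.

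The function $\psi_\kappa$ extends holomorphically off $(-\infty,0]$, and $1\le|\psi_\kappa(p)|\le C(1+|p|)$ for $\operatorname{Re}p\ge0$. By (2.1), the distributional boundary values on $i\mathbb R\setminus\{0\}$ satisfy
$$
\widehat G(p)=\frac{\kappa^2-1-p^2}{\psi_\kappa(p)\psi_\kappa(-p)}\,\widehat F(p).
$$
For $\operatorname{Re}p>0$, define $P:=\widehat F/H_\kappa$. For $\operatorname{Re}p<0$, define
$$
P(p):=\frac{\widehat G(p)\psi_\kappa(-p)}{\sqrt{\kappa^2-1}-p}\quad\text{if }\kappa>1,\qquad P(p):=-\widehat G(p)\psi_0(-p)\quad\text{if }\kappa=0 .
$$
The boundary values agree, so $P$ is holomorphic in $\mathbb C\setminus\{0\}$, with $|P(p)|\le C(1+|p|)^C/|\operatorname{Re}p|$.

The mean value inequality for $|P|^{1/2}$ on the disc of center $p$ and radius $|p|/2$ allows us to replace $|\operatorname{Re}p|$ by $|p|$ in this bound. Thus $P$ has polynomial growth and at most a simple pole at $0$. The pole is excluded by the behavior of $\widehat G$ as $p\nearrow0$. Hence $P$ is a polynomial. ∎

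*Proof of Lemma 2.2.* Let
$$j(p):=1-\int_0^\infty\frac{p\,\vartheta(r)}{p+\sqrt r}\,dr .$$
By (2.1), $j(p)\to s$. The first claim follows from $p\psi_0'/\psi_0=1-j(p)$.

With $\varrho:=\sqrt{q+r}$, we have
$$
\partial_q\log(p+\varrho)=\frac1{2p\varrho}-\frac1{2p(p+\sqrt r)}+\frac{\varrho-\sqrt r}{2p(p+\varrho)(p+\sqrt r)} .
$$
We integrate in $q\in(0,\kappa^2)$ and against $\vartheta(r)\,dr$. By dominated convergence,
$$
\log\frac{\psi_\kappa(p)}{\psi_0(p)}=\frac{e(\kappa^2)}p-\frac{\kappa^2(1-j(p))}{2p^2}+\frac1{2p^3}\int_0^{\kappa^2}e(q)\,dq+o(p^{-3}).
$$
On the other hand, with $\beta:=\sqrt{\kappa^2-1}$,
$$
\log\frac{p^2+1}{p(p+\beta)}=-\frac\beta p+\frac{1+\kappa^2}{2p^2}-\frac{\beta^3}{3p^3}+O(p^{-4}).
$$
Since $\beta^3/3=\frac12\int_0^{\kappa^2}\sqrt{(q-1)^+}\,dq$, the sum of these two expansions is the stated one. ∎
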